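\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\fld}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QC}{\mathcal{QC}}
\newcommand{\QO}{\mathcal{QO}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\St}{\mathsf{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\title{Vanishing of characteristic classes of quantum $L_\infty$ algebras}
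\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a construction of Kontsevich and Barannikov, a finite-dimensional quantum $L_\infty$ algebra has a characteristic class in the homology of the commutative graph complex with odd edges, that is, in the top weight cohomology of the moduli spaces of curves. We determine which classes occur: the characteristic class is always zero, in every genus and every degree. More generally, we show that any graph cocycle, evaluated on any finite-dimensional solution of the classical master equation, is nilpotent in the classical Batalin-Vilkovisky cohomology. The proof uses the commutative product given by the connected sum, for which a graph cocycle defines a derivation. As a special case, the weight system of every finite-dimensional Lie superalgebra with an odd invariant scalar product vanishes.
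\end{abstract}

\section{Introduction}

A solution of the master equation of the Batalin-Vilkovisky (BV) formalism supplies Feynman rules, and so assigns a number to every graph without legs. Kontsevich \cite{K93,K94} saw that such numbers are the coefficients of a cycle in a graph complex, and proposed homotopy algebras with a scalar product as a source of graph homology classes. Barannikov \cite{Bar} placed this construction in the setting of modular operads \cite{GK}. Solutions of the quantum master equation for a modular operad $\mathcal P$ are algebras over its Feynman transform, and restricting to graphs without legs gives their \emph{characteristic classes}. The basic question about this construction is which classes it produces.

For the quantum closed operad $\QC$, the solutions are the quantum $L_\infty$ algebras of closed string field theory \cite{Zwi,MarklLoop}. Their classes lie in the homology of the commutative graph complex with odd edges, often denoted $\GC_2$. This homology is the top weight cohomology of the moduli spaces $\mathcal M_g$ \cite{CGP}. It contains the graded dual of the Grothendieck-Teichm\"uller Lie algebra \cite{Wil}, its dimension grows faster than exponentially with $g$ \cite{Bor}, and most of it is unknown.

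In this paper we answer the question for $\QC$. \emph{The characteristic class of every finite-dimensional quantum $L_\infty$ algebra over a field of characteristic zero vanishes} (Theorem \ref{thm:vanishing}). This is in contrast with the case of an even scalar product, where already $\mathfrak{sl}_2$ gives non-zero classes. The vanishing also cannot be obtained by manipulating the master equation diagrammatically, since it fails over rings with nilpotents (Lemma \ref{lem:sharp}). We deduce it from a stronger statement. If $S$ solves the classical master equation
\[ \{S,S\}=0 \]
and $\gamma$ is a graph cocycle, then some power of the function $\gamma_S$, obtained by putting $S$ in the vertices of $\gamma$, lies in the image of $\{S,-\}$ (Theorem \ref{thm:nilpotence}).

The characteristic class only involves the dg Lie algebra of Barannikov. Our proof depends on the commutative product as well, which Doubek, Jur\v co, Peksov\'a and Pulmann \cite{DJPP} derived from the connected sum on $\QC$. A cocycle $\gamma$ with $v$ vertices and an even number of edges deforms $S$ by $\partial_tS=\gamma_S$. We lift $\partial_t$ to a derivation $\nabla$ of the BV cohomology ring of this family, and find $\nabla S=(1-v)\gamma_S$. Modulo nilpotents, $S$ is a critical value of the action, and the derivative of a critical value is $\gamma_S$. Comparing the two gives $v\gamma_S=0$ modulo nilpotents. No knowledge of the graph homology is needed.

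For the quantum open operad $\QO$ we obtain only a partial result (Corollary \ref{cor:open}), and we leave the question open in that case. Earlier work is reviewed in Remarks \ref{rem:literature} and \ref{rem:ingredients}.

\subsection{Notations and conventions}
The ground field $\fld$ has characteristic zero. Vector spaces are $\mathbb Z/2$-graded, the parity of $X$ is written $|X|$, and we use the Koszul sign rule. This is the generality in which the question has content: with the $\mathbb Z$-grading of \cite{DJPP}, the weight of a graph with $e>0$ edges has degree $e$, and so is zero.

Graphs are finite and have no legs. A \emph{loop} is an edge from a vertex to itself. All graphs come with a linear order of their edges, and in every vector space spanned by graphs we impose the \emph{sign rule}: $\Gamma=\mathrm{sgn}(\sigma)\Gamma'$ whenever an isomorphism $\Gamma\to\Gamma'$ permutes the edges by $\sigma$. In particular, a graph with two parallel edges is zero.

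\section{Graph complexes and characteristic classes}

Let $V$ be a vector space of dimension $N|N$ with an odd symplectic form. In suitable linear coordinates, the algebra of formal functions on $V$ and its BV operator are
\[ \cO=\fld[[x_1,\dots,x_N]]\otimes\Lambda[\theta_1,\dots,\theta_N],\qquad \Delta=\sum_a\partial_{x_a}\partial_{\theta_a}, \]
with $x_a$ even and $\theta_a$ odd. On tensor powers of $\cO$ we have the multiplication $\mu$ of all the factors, and the operators
\begin{equation}\label{eq:edge}
\Delta_{ij}=\sum_a\left(\partial^{(i)}_{x_a}\partial^{(j)}_{\theta_a}+\partial^{(i)}_{\theta_a}\partial^{(j)}_{x_a}\right),
\end{equation}
where the superscript tells which factor is differentiated. The operators $\Delta_{ij}=\Delta_{ji}$ are odd and anticommute with each other. The bracket is $\{X,Y\}=(-1)^{|X|}\mu\Delta_{12}(X\otimes Y)$. For even $S$, we get the odd derivation
\begin{equation}\label{eq:Q}
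Q=\{S,-\}=\sum_a\left(\partial_{\theta_a}S\,\partial_{x_a}+\partial_{x_a}S\,\partial_{\theta_a}\right),
\end{equation}
which squares to zero if $\{S,S\}=0$.

\subsection{Characteristic classes}
By \cite{DJPP}, the Beilinson-Drinfeld algebra $\Fun(\QC,\mathcal E_V)$ is the part of $(\cO[[\varkappa]],\varkappa\Delta,\{-,-\})$ formed by the terms $\varkappa^gX$ with $X$ of polynomial degree $n$ and $2g+n>2$. The product induced by the connected sum is the product of $\cO[[\varkappa]]$.

\begin{definition}
Let $d$ be a differential on $V$ preserving the symplectic form. A \textbf{quantum $L_\infty$ algebra} on $(V,d)$ is an even element $S=\sum_g\varkappa^gS_g\in\Fun(\QC,\mathcal E_V)$ such that
\[ dS+\varkappa\Delta S+\tfrac12\{S,S\}=0. \]
\end{definition}

We can write $d=\{S_{\mathrm{free}},-\}$ for an even quadratic function $S_{\mathrm{free}}$. The \emph{classical action} $S_{\mathrm{cl}}=S_{\mathrm{free}}+S_0$ then satisfies $\{S_{\mathrm{cl}},S_{\mathrm{cl}}\}=0$ and has no linear term.

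\begin{definition}
A \textbf{stable graph} is a connected graph with an integer $g_u\geq0$ at each vertex $u$, such that $2g_u+\mathrm{val}(u)>2$. Its genus is $\sum_ug_u$ plus its first Betti number. For $g\geq2$, let $\St_g$ be the span of stable graphs of genus $g$. For a graph with edges $f_1,\dots,f_e$, put
\[ \partial\Gamma=\sum_i(-1)^{i-1}\,\Gamma/f_i . \]
Contracting an edge between two vertices adds their integers, and contracting a loop at $u$ increases $g_u$ by one.
\end{definition}

The complex $\St_g$ is dual to the part of the Feynman transform of $\QC$ with no legs. For an edge $f$ with endpoints $u,u'$, we write $\Delta_f=\Delta_{uu'}$.

\begin{definition}
For a quantum $L_\infty$ algebra $S$, let
\[ Z_g(S)=\sum_\Gamma\frac{w_\Gamma(S)}{|\Aut\,\Gamma|}\,\Gamma\in\St_g,\qquad w_\Gamma(S)=\mu\,\Delta_{f_1}\cdots\Delta_{f_e}\Big(\bigotimes_uS_{g_u}\Big)\Big|_{x=\theta=0}. \]
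The sum is over isomorphism classes of stable graphs of genus $g$, each with any order of its edges. The quantum master equation implies that $Z_g(S)$ is a cycle \cite{Bar}. Its homology class is the \textbf{characteristic class} of $S$ in genus $g$.
\end{definition}

Let $\GC_g$ be the quotient of $\St_g$ by the subcomplex spanned by graphs which have a loop or a vertex with $g_u>0$, and let $\GC=\bigoplus_g\GC_g$. Thus $\GC$ is spanned by connected graphs without loops whose vertices are at least trivalent.

\begin{theorem}[{\cite[Theorems 1.2, 1.3 and Section 4]{CGP}, \cite[Theorem 1.1]{CGP2}}]\label{thm:CGP}
For $g\geq2$, the projection $\St_g\to\GC_g$ is a quasi-isomorphism. The part of the homology with $e$ edges is isomorphic to $\mathrm{Gr}^W_{6g-6}H^{6g-6-e}(\mathcal M_g;\mathbb Q)\otimes\fld$.
\end{theorem}

Only graphs with an even number of edges can have non-zero weight. The corresponding part of the homology includes the case $e=2g$, which is dual to the Grothendieck-Teichm\"uller Lie algebra $\mathfrak{grt}_1$ \cite{Wil}.

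\begin{remark}\label{rem:literature}
The construction of Kontsevich was worked out for $L_\infty$ algebras by Penkava \cite{Pen} and for general cyclic operads by Markl \cite{MarklCyc}. Hamilton and Lazarev \cite{HL} proved its homotopy invariance for $A_\infty$ algebras. For a Lie algebra with an even scalar product, it gives the familiar weight system on trivalent graphs, and Vogel \cite{Vog} showed that semisimple Lie superalgebras do not account for all weight systems.

For odd scalar products, the closest earlier result known to us is due to Duflo \cite{Duf}: for a finite-dimensional Lie algebra $\mathfrak g$, the operators $\mathrm{tr}\,\mathrm{ad}^{2k+1}$ act trivially on $\mathrm{Sym}(\mathfrak g)^{\mathfrak g}$. Kontsevich \cite{K99} related these operators to wheel graphs and to $\mathfrak{grt}_1$. In our language, the constant term of this result is a vanishing statement for particular graphs and particular actions; see Example \ref{ex:Casimir}.
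\end{remark}

\subsection{Graphs with external vertices}
To study the product of $\cO$, we need graphs which take functions as inputs. They form the graph operad of Kontsevich \cite{K99}.

\begin{definition}
For $m\geq1$, let $\Gr(m)$ be the span of graphs without loops that have $m$ \textbf{external} vertices, labelled $1,\dots,m$, and any number of unlabelled \textbf{internal} vertices. We require the internal vertices to be at least trivalent, and each connected component to contain an external vertex. We also put $\Gr(0)=\GC$, with all vertices internal. The \textbf{excess} of a graph is the number of edges minus the number of internal vertices.

Let $A$ be a subset of the edges at a vertex $u$ of $\Gamma$, and let $A^c$ be its complement among these edges. The graph $\Gamma_{u,A}$ is obtained by adding an internal vertex $u'$, moving the edges of $A$ from $u$ to $u'$, and joining $u$ with $u'$ by a new edge, which is put first in the order. Define $\delta\colon\Gr(m)\to\Gr(m)$ by
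\begin{equation}\label{eq:delta}
\delta\Gamma=\sum_{u\text{ external}}\ \sum_{|A|\geq2}\Gamma_{u,A}+\frac12\sum_{u\text{ internal}}\ \sum_{|A|,|A^c|\geq2}\Gamma_{u,A}.
\end{equation}
\end{definition}

The map $\delta$ preserves the excess. Let $\langle\Gamma,\Gamma'\rangle$ be the number of isomorphisms $\Gamma\to\Gamma'$, counted with signs. This pairing is non-degenerate, and $\delta$ is adjoint to the alternating sum of contractions of the edges with an internal endpoint. Hence $\delta^2=0$, and on $\GC$ the map $\delta$ is adjoint to $\partial$.

\begin{definition}
Let $S$ be an even element of $\cO$. For a graph $\Gamma$ with $m$ external vertices and edges $f_1,\dots,f_e$, put
\[ \Gamma_S(X_1,\dots,X_m)=\mu\,\Delta_{f_1}\cdots\Delta_{f_e}(X_1\otimes\dots\otimes X_m\otimes S\otimes\dots\otimes S), \]
with one factor $S$ for each internal vertex. For an even $S\in\cO[[t]]$, the same formula defines a $\fld[[t]]$-multilinear operator on $\cO[[t]]$.
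\end{definition}

This is compatible with the sign rule, and makes sense for internal vertices of any valence. For $m=0$ the result is a function, which we do not yet evaluate at the origin. Everything in the rest of this section holds for $S$ in $\cO$ or in $\cO[[t]]$.

\begin{lemma}\label{lem:Feynman}
Let $\Gamma\in\Gr(m)$ have $e$ edges, and let $Q$ act on $m$-fold tensor products by the Leibniz rule. Then
\[ Q\,\Gamma_S-(-1)^e\,\Gamma_S\,Q=-(\delta\Gamma)_S+\rho, \]
where $\rho$ is a signed sum of the operators obtained from $\Gamma_S$ by replacing one factor $S$ with $\frac12\{S,S\}$. In particular, $\rho=0$ if $\{S,S\}=0$.
\end{lemma}
\begin{proof}
If the function at a vertex $u$ is a product of two functions, each edge at $u$ acts on one or on the other by the Leibniz rule. This gives
\[ Q\,\Gamma_S=\sum_{u}(\Gamma_{u,\emptyset})_S,\qquad (-1)^e\,\Gamma_S\,Q=\sum_{u\text{ external}}\sum_A(\Gamma_{u,A})_S, \]
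where the sign comes from moving the new edge from the last place to the first. For the same reason,
\[ \rho:=\frac12\sum_{u\text{ internal}}\sum_A(\Gamma_{u,A})_S \]
has the stated form. For an internal vertex $u$ we have $\Gamma_{u,A}=\Gamma_{u,A^c}$, and at most one of $A$, $A^c$ has fewer than two elements. Therefore
\[ (-1)^e\,\Gamma_S\,Q+\rho=\sum_u(\Gamma_{u,\emptyset})_S+\sum_u\sum_{f\ni u}(\Gamma_{u,\{f\}})_S+(\delta\Gamma)_S . \]
If $f$ joins $u$ and $w$, then $\Gamma_{u,\{f\}}$ and $\Gamma_{w,\{f\}}$ are both obtained by subdividing $f$, and their orders differ by exchanging the two halves of $f$. So the middle sum is zero.
\end{proof}

The next lemma is a special case of the computation of the cohomology of $\Gr(m)$ in \cite{K99,LV}; see also \cite{Wil}. We recall the argument, since it is short.

\begin{lemma}\label{lem:acyclic}
Every cocycle in $\Gr(2)$ of excess at least $2$ is a coboundary.
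\end{lemma}
\begin{proof}
For $m=1,2$, write $\Gr(m)=U_0\oplus U_1\oplus U_2$, according to whether the external vertex $m$ has valence $0$, $1$ or at least $2$. Let $U_1'\subset U_1$ be spanned by the graphs in which the neighbour of $m$ is internal. The spaces $U_0$, $U_1$, $U_1'$ and $U_1'\oplus U_2$ are subcomplexes. The component $U_2\to U_1'$ of $\delta$ is $\Gamma\mapsto\Gamma_{m,A}$, where $A$ consists of all edges at $m$. It is an isomorphism, with inverse given by contracting the edge at $m$. Thus $U_1'\oplus U_2$ is acyclic, and $\Gr(m)$ is quasi-isomorphic to $U_0\oplus U_1/U_1'$.

For $m=1$, we have $U_1=U_1'$, and $U_0$ is spanned by the graph with no edges. So the cohomology of $\Gr(1)$ is concentrated in excess $0$. For $m=2$, deleting the vertex $2$ identifies $U_0$ with $\Gr(1)$. Deleting the vertex $2$ together with its edge, put last in the order, identifies $U_1/U_1'$ with $\Gr(1)$ and lowers the excess by one. So the cohomology of $\Gr(2)$ is concentrated in excess $0$ and $1$.
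\end{proof}

\subsection{Graph cocycles and the commutative product}
By a \emph{graph cocycle} we will mean an element $\gamma\in\GC$ with $\delta\gamma=0$, all of whose graphs have the same number $v\geq1$ of vertices and the same number $e$ of edges. Such elements span the kernel of $\delta$.

\begin{definition}
For a graph $\Gamma\in\GC$, let $\Gamma^\bullet\in\Gr(1)$ be the sum over all ways of declaring one vertex of $\Gamma$ external. Let $\Gamma^\circ\in\Gr(1)$ be the sum over all ways of joining a new external vertex to a vertex of $\Gamma$ by one edge, put first in the order. For a graph cocycle $\gamma$, its \textbf{linearization} at $S$ is the operator $L=(\gamma^\bullet)_S$.
\end{definition}

\begin{lemma}\label{lem:linearization}
Let $\gamma$ be a graph cocycle with $e$ even, and assume $\{S,S\}=0$. Then $\gamma_S$ and $L$ are even, and
\begin{enumerate}[label=\arabic*.]
\item $L(1)=0$ and $L(S)=v\,\gamma_S$,
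\item $Q\gamma_S=0$ and $LQ-QL=\{\gamma_S,-\}$,
\item if $X$ and $Y$ are even and $Q$-closed, then $L(XY)-L(X)Y-XL(Y)$ is $Q$-exact.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Point 1} is clear from the definition.
\medskip

In \textbf{point 2}, the equality $Q\gamma_S=0$ is Lemma \ref{lem:Feynman} for $m=0$. For the second equality, we claim that every graph $\Gamma\in\GC$ satisfies
\begin{equation}\label{eq:marking}
\delta(\Gamma^\bullet)=(\delta\Gamma)^\bullet+\Gamma^\circ .
\end{equation}
The splittings of internal vertices on the left, together with the splittings of the external vertex with $|A^c|\geq2$, add up to $(\delta\Gamma)^\bullet$. Here the factor $\frac12$ in \eqref{eq:delta} is compensated by the choice of which end of the new edge is external. The splittings of the external vertex with $A^c=\emptyset$ give $\Gamma^\circ$. Since all vertices of $\Gamma$ are at least trivalent, there remains one term with $A^c=\{f\}$ for each edge $f$ and each of its two endpoints. In both terms $f$ is subdivided by the external vertex, and they cancel as in the proof of Lemma \ref{lem:Feynman}. This proves \eqref{eq:marking}.

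Thus $\delta(\gamma^\bullet)=\gamma^\circ$. The Leibniz rule gives $(\gamma^\circ)_S(X)=\mu\Delta_{12}(X\otimes\gamma_S)=\{\gamma_S,X\}$, and Lemma \ref{lem:Feynman} for $m=1$ gives $QL-LQ=-\{\gamma_S,-\}$.
\medskip

For \textbf{point 3}, consider three maps $c,c_1,c_2\colon\Gr(1)\to\Gr(2)$. The map $c$ replaces the external vertex by the vertices $1$ and $2$, and sums over all ways of distributing its edges between them. The map $c_i$ gives all these edges to the vertex $i$. The maps $c_i$ clearly commute with $\delta$, and so does $c$. Indeed, $c$ does not affect the splitting of internal vertices. The remaining terms of both $c\delta\Gamma$ and $\delta c\Gamma$ are given by choosing a set $A$ of at least two edges at the external vertex, moving them to a new internal vertex, joining this vertex to $1$ or $2$, and distributing the edges of $A^c$.

Put $b=c-c_1-c_2$. The external vertex of $\gamma^\circ$ is univalent, so
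\[ \delta\, b(\gamma^\bullet)=b(\gamma^\circ)=0. \]
The excess of $b(\gamma^\bullet)$ is $e-v+1$, which is at least $2$ because $2e\geq3v>0$. By Lemma \ref{lem:acyclic}, $b(\gamma^\bullet)=\delta\eta$ for some $\eta\in\Gr(2)$. Using the Leibniz rule and then Lemma \ref{lem:Feynman} for $m=2$, we get
\[ L(XY)-L(X)Y-XL(Y)=(b(\gamma^\bullet))_S(X,Y)=-Q\big(\eta_S(X,Y)\big). \qedhere \]
\end{proof}

\section{Graph flows and the vanishing theorem}
In Sections \ref{ssec:flow} and \ref{ssec:critical}, we fix an even $S\in\cO$ with $\{S,S\}=0$, and a graph cocycle $\gamma$ with $v$ vertices and an even number of edges.

\subsection{The flow of a cocycle}\label{ssec:flow}

\begin{definition}
The \textbf{flow} of $S$ along $\gamma$ is the even element $S_t\in\cO[[t]]$ such that
\begin{equation}\label{eq:flow}
\partial_tS_t=\gamma_{S_t},\qquad S_t|_{t=0}=S .
\end{equation}
\end{definition}

The equation determines the coefficient of $t^{n+1}$ in $S_t$ from the lower ones, so the flow exists and is unique.

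\begin{lemma}
The flow satisfies $\{S_t,S_t\}=0$.
\end{lemma}
\begin{proof}
Let $E=\frac12\{S_t,S_t\}$. Then $\partial_tE=\{S_t,\gamma_{S_t}\}$. By Lemma \ref{lem:Feynman} and $\delta\gamma=0$, this is the value of a $\fld[[t]]$-linear operator on $E$. So if $E$ is divisible by $t^n$ with $n\geq1$, the same holds for $\partial_tE$, and $E$ is divisible by $t^{n+1}$. As $E$ is divisible by $t$, it is zero.
\end{proof}

Let $Q_t=\{S_t,-\}$, and let $L_t$ be the linearization of $\gamma$ at $S_t$. We denote by
\[ H=H^{\mathrm{even}}(\cO[[t]],Q_t) \]
the even part of the cohomology. It is a commutative $\fld[[t]]$-algebra with a unit, possibly the zero algebra, and it contains the classes $[S_t]$ and $[\gamma_{S_t}]$.

\begin{lemma}\label{lem:nabla}
The operator $\nabla=\partial_t-L_t$ induces a derivation of $H$. It acts as $\partial_t$ on the image of $\fld[[t]]$, and
\begin{equation}\label{eq:nablaS}
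\nabla[S_t]=(1-v)[\gamma_{S_t}].
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:flow}, we have $\partial_tQ_t-Q_t\partial_t=\{\gamma_{S_t},-\}$. Point 2 of Lemma \ref{lem:linearization} then shows that $\nabla$ commutes with $Q_t$, so it acts on $H$. Since $\partial_t$ is a derivation of $\cO[[t]]$, point 3 shows that $\nabla$ is a derivation of $H$. The remaining claims follow from point 1, the $\fld[[t]]$-linearity of $L_t$, and \eqref{eq:flow}.
\end{proof}

\begin{remark}\label{rem:ingredients}
The flows \eqref{eq:flow} were introduced by Kontsevich \cite{K97} for Poisson structures. Merkulov and Willwacher \cite{MW} extended those coming from $\mathfrak{grt}_1$ to the quantum master equation. That graph cocycles act on polyvector fields compatibly with the product, up to homotopy, is part of the work of Willwacher \cite{Wil}, and Lemma \ref{lem:linearization} is an explicit form of the lowest order of this fact. What we add is the comparison of \eqref{eq:nablaS} with the variation of critical values.
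\end{remark}

\subsection{Critical values}\label{ssec:critical}
We now describe $H$ modulo nilpotents. Put
\[ P=\fld[[t,x_1,\dots,x_N]],\qquad W=S_t|_{\theta=0}\in P,\qquad J=(\partial_{x_1}W,\dots,\partial_{x_N}W)\subset P. \]
By \eqref{eq:flow}, the restriction of $\gamma_{S_t}$ to $\theta=0$ is $\partial_tW$.

\begin{lemma}\label{lem:primes}
Setting $\theta=0$ defines a homomorphism of $\fld[[t]]$-algebras $H\to P/J$. If $\fq$ is a minimal prime ideal of $H$, then
\begin{enumerate}[label=\arabic*.]
\item $\fq$ is the kernel of $H\to P/\fp$ for some prime ideal $\fp\supset J$ of $P$,
\item $\nabla\fq\subset\fq$, and $t\notin\fq$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $S_t$ is even, its derivatives $\partial_{\theta_a}S_t$ vanish at $\theta=0$. By \eqref{eq:Q}, exact elements then restrict to elements of $J$, so the homomorphism is well defined. Suppose that $X$ is even and closed, and that $X|_{\theta=0}=\sum_ah_a\partial_{x_a}W$ with $h_a\in P$. Then $X-Q_t(\sum_ah_a\theta_a)$ lies in the nilpotent ideal generated by the $\theta_a$. Hence the kernel of $H\to P/J$ consists of nilpotent elements.

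The ring $P$ is Noetherian, so there are finitely many primes $\fp_1,\dots,\fp_r$ minimal over $J$, and their intersection is the radical of $J$. Let $\fq_i$ be the kernel of $H\to P/\fp_i$. The intersection of the primes $\fq_i$ consists of nilpotent elements, so it is contained in $\fq$. Therefore $\fq$ contains some $\fq_i$, and equals it by minimality. This proves point 1.

Point 2 is a standard fact about derivations in characteristic zero, cf.\ \cite{Sei}. The map
\[ H\to(H/\fq)[[s]],\qquad h\mapsto\sum_{n\geq0}\frac{s^n}{n!}\,\nabla^nh \]
is a ring homomorphism to a domain. Its kernel is a prime ideal, which is preserved by $\nabla$ and contained in $\fq$. By minimality it is $\fq$. Finally, $t\notin\fq$ because $\nabla t=1$.
\end{proof}

The following lemma is a formal version of Sard's theorem. It says that a critical value of $W$ is an algebraic function of $t$, with derivative $\partial_tW$. For a polynomial $p\in\fld[[t]][T]$, we write $\dot p=\partial_tp$ and $p'=\partial_Tp$.

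\begin{lemma}\label{lem:Sard}
Let $\fp\supset J$ be a prime ideal of $P$ with $t\notin\fp$, and denote by $\bar h$ the image of $h\in P$ in $D=P/\fp$. There is a monic polynomial $p\in\fld[[t]][T]$ such that
\[ p(\overline W)=0,\qquad p'(\overline W)\neq0,\qquad \dot p(\overline W)+p'(\overline W)\,\overline{\partial_tW}=0 . \]
\end{lemma}
\begin{proof}
The ring $D$ is a complete Noetherian local domain with coefficient field $\fld$, and $t$ is a non-zero element of its maximal ideal. Extend it to a system of parameters $t,y_1,\dots,y_l$. By the Cohen structure theorem \cite[\S29]{Mat}, $D$ contains the power series ring $B=\fld[[t,y_1,\dots,y_l]]$ and is a finitely generated $B$-module.

Let $\xi$ be one of the derivations $\partial_t,\partial_{y_1},\dots,\partial_{y_l}$ of $B$. It extends uniquely to the fraction field of $D$, since the characteristic is zero. We claim that the chain rule
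\begin{equation}\label{eq:chain}
\xi(\bar h)=\overline{\partial_th}\;\xi(t)+\sum_a\overline{\partial_{x_a}h}\;\xi(\bar x_a)
\end{equation}
holds for all $h\in P$. If $d_1,\dots,d_n$ generate $D$ over $B$, then $\xi(D)$ lies in the finitely generated $D$-module $M=D+\sum_iD\,\xi(d_i)$. The difference of the two sides of \eqref{eq:chain} is thus a derivation $P\to M$, and it vanishes on polynomials. Let $\fm$ be the maximal ideal of $P$. Any derivation $P\to M$ sends $\fm^{k+1}$ to $\fm^kM$, so this one takes values in $\bigcap_k\fm^kM$. By Krull's intersection theorem, it is zero.

Since $J\subset\fp$, equation \eqref{eq:chain} for $h=W$ reads
\[ \xi(\overline W)=\overline{\partial_tW}\;\xi(t). \]
Let $p$ be the minimal polynomial of $\overline W$ over the fraction field of $B$. Its coefficients lie in $B$, because $B$ is integrally closed, and $p'(\overline W)\neq0$. Applying $\xi=\partial_{y_i}$ to $p(\overline W)=0$ gives $(\partial_{y_i}p)(\overline W)=0$. The degree of $\partial_{y_i}p$ is smaller than that of the monic polynomial $p$, so $\partial_{y_i}p=0$. Hence $p\in\fld[[t]][T]$. Applying $\xi=\partial_t$ to $p(\overline W)=0$ gives the last equality of the lemma.
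\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}\label{thm:nilpotence}
Let $S\in\cO$ be an even solution of $\{S,S\}=0$, and let $\gamma$ be a graph cocycle. Then $\gamma_S$ is $Q$-closed, and its class in the cohomology of $(\cO,Q)$ is nilpotent. If $S$ has no linear term, then $\gamma_S(0)=0$.
\end{theorem}
\begin{proof}
The function $\gamma_S$ is closed by Lemma \ref{lem:Feynman}. If the number of edges is odd, then $\gamma_S$ is odd, so $\gamma_S^2=0$ and $\gamma_S(0)=0$. Assume that the number of edges is even, and consider the flow $S_t$ and the algebra $H$.

Let $\fq$ be a minimal prime of $H$. By Lemma \ref{lem:primes}, $H/\fq$ embeds in $D=P/\fp$ for a prime $\fp\supset J$ with $t\notin\fp$. The embedding sends $[S_t]$ to $\overline W$ and $[\gamma_{S_t}]$ to $\overline{\partial_tW}$. Take the polynomial $p$ from Lemma \ref{lem:Sard}. Then $p([S_t])\in\fq$. Since $\nabla$ preserves $\fq$, Lemma \ref{lem:nabla} gives
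\[ \dot p([S_t])+(1-v)\,p'([S_t])\,[\gamma_{S_t}]\in\fq . \]
Together with Lemma \ref{lem:Sard}, we now have two equalities in $D$:
\begin{align*}
\dot p(\overline W)+(1-v)\,p'(\overline W)\,\overline{\partial_tW}&=0,\\
\dot p(\overline W)+p'(\overline W)\,\overline{\partial_tW}&=0 .
\end{align*}
Their difference is $v\,p'(\overline W)\,\overline{\partial_tW}=0$. As $D$ is a domain and $v\,p'(\overline W)\neq0$, we get $\overline{\partial_tW}=0$, that is, $[\gamma_{S_t}]\in\fq$.

Thus $[\gamma_{S_t}]$ lies in every minimal prime of $H$, and so it is nilpotent. This means that $\gamma_{S_t}^k=Q_tY_t$ for some $k\geq1$ and $Y_t\in\cO[[t]]$. Setting $t=0$, we see that $\gamma_S^k$ is $Q$-exact.

If $S$ has no linear term, then all $Q$-exact functions vanish at the origin by \eqref{eq:Q}. Hence $\gamma_S(0)^k=0$ in $\fld$, and $\gamma_S(0)=0$.
\end{proof}

We can now determine the characteristic classes. For an even $S\in\cO$, put
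\[ z_g(S)=\sum_\Gamma\frac{\Gamma_S(0)}{|\Aut\,\Gamma|}\,\Gamma\in\GC_g, \]
where the sum is over isomorphism classes of the graphs spanning $\GC_g$. A solution of $\{S,S\}=0$ without constant and linear terms is the same as an $L_\infty$ algebra with an odd invariant scalar product, and $z_g(S)$ is the cycle assigned to it by the construction of Kontsevich.

\begin{theorem}\label{thm:vanishing}
Let $V$ be finite-dimensional and $g\geq2$.
\begin{enumerate}[label=\arabic*.]
\item If an even $S\in\cO$ has no linear term and $\{S,S\}=0$, then $z_g(S)$ is a boundary in $\GC_g$.
\item If $S$ is a quantum $L_\infty$ algebra on $(V,d)$, then $Z_g(S)$ is a boundary in $\St_g$. That is, the characteristic class of $S$ vanishes.
\end{enumerate}
\end{theorem}
\begin{proof}
By the definition of the pairing, $\langle\gamma,z_g(S)\rangle=\gamma_S(0)$ for every $\gamma\in\GC_g$. By Theorem \ref{thm:nilpotence}, $z_g(S)$ is orthogonal to the kernel of $\delta$. The space $\GC_g$ is finite-dimensional and $\partial$ is adjoint to $\delta$, so $z_g(S)$ lies in the image of $\partial$. This proves point 1.

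For point 2, note that the quadratic function $S_{\mathrm{free}}$ does not contribute at vertices of valence at least three. So the projection $\St_g\to\GC_g$ sends the cycle $Z_g(S)$ to $z_g(S_{\mathrm{cl}})$, which is a boundary by point 1. The claim follows from Theorem \ref{thm:CGP}.
\end{proof}

\begin{remark}
The parity of the symplectic form enters through \eqref{eq:flow}. For an even form the action is odd, so a graph which can have a non-zero weight does not define a flow. Finite dimension is used to make $P$ Noetherian and the ideal generated by the $\theta_a$ nilpotent.
\end{remark}

\subsection{Examples}

\subsubsection{Lie superalgebras}
A cubic solution of $\{S,S\}=0$ is the same as a Lie superalgebra structure on the parity shift of $V$, for which the induced odd scalar product is invariant. For a trivalent graph $\Gamma$, the function $\Gamma_S$ is a constant, the \emph{weight} of $\Gamma$. It is computed by putting the structure constants in the vertices and contracting along the edges.

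\begin{corollary}\label{cor:Lie}
For a finite-dimensional Lie superalgebra with a non-degenerate odd invariant scalar product, the weight of every trivalent graph in $\GC$ is zero.
\end{corollary}
\begin{proof}
A trivalent vertex cannot be split, so every trivalent graph is a graph cocycle, and Theorem \ref{thm:nilpotence} applies.
\end{proof}

Note that no structure theory of Lie superalgebras was needed.

\begin{example}\label{ex:Casimir}
Let $\mathfrak g$ be a Lie algebra with basis $x_a$ and structure constants $f_{ab}^c$, and let $C\in\mathrm{Sym}^3(\mathfrak g)$ be invariant. Then
\[ S=C(x)+\frac12\sum_{a,b,c} f_{ab}^c\,x_c\,\theta_a\theta_b \]
is a cubic solution. For $\mathfrak g=\mathfrak{gl}_r$ and $C=\mathrm{tr}\,x^3$ it describes, up to rescaling, the queer Lie superalgebra $\mathfrak q(r)$. In the weight of the tetrahedron, one vertex carries $C$ and the other three form a wheel around it. The weight is thus a non-zero multiple of the pairing of $C$ with $\mathrm{tr}\,\mathrm{ad}^3\in\mathrm{Sym}^3(\mathfrak g^*)$. Its vanishing agrees with the result of Duflo mentioned in Remark \ref{rem:literature}.
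\end{example}

\subsubsection{Nilpotent coefficients}
Let $R$ be a commutative $\fld$-algebra, and let $S$ be a solution with coefficients in $R$ and with no linear term. Applying Theorem \ref{thm:nilpotence} over the residue fields of $R$, we see that $\gamma_S(0)$ is a nilpotent element of $R$. The invariant theory argument of Kontsevich \cite{K93} shows that it need not be zero.

\begin{lemma}\label{lem:sharp}
Let $\gamma$ be a combination of trivalent graphs in $\GC$ with an even number $e$ of edges which is not a coboundary, for example the tetrahedron. If $N\geq e$, there is a finite-dimensional commutative $\fld$-algebra $R$ and an even cubic $S\in R\otimes\cO$ with $\{S,S\}=0$ and $\gamma_S(0)\neq0$.
\end{lemma}
\begin{proof}
Let $F$ be the polynomial ring in the coefficients of a general even cubic $S$, and let $I\subset F$ be the ideal generated by the coefficients of $\{S,S\}$. Record the choice of one of the two terms in \eqref{eq:edge} by directing the edge away from the vertex on which $\partial_\theta$ acts. Then $\Gamma_S(0)\in F$ is a sum over the ways of directing $\Gamma$ so that all out-degrees are even. For a connected graph with $v$ vertices and an even number $e$ of edges, there are $2^{e-v+1}$ such ways.

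We use the two fundamental theorems of invariant theory for $GL_N$, acting on the $x_a$ and dually on the $\theta_a$. Since $N\geq e$, the invariants of degree $v$ in $F$ are the span of directed trivalent graphs with $v$ vertices and even out-degrees, subject only to the sign rule. These graphs may be disconnected or have loops. The invariants in $I$ are spanned by the sums of the three splittings of a four-valent vertex with odd out-degree. In each splitting, the direction of the new edge is fixed by parity.

Forget the directions, and send disconnected graphs and graphs with loops to zero. This is a linear map from the invariants to $\GC$. It sends the invariants in $I$ to coboundaries, and $\gamma_S(0)$ to $2^{e-v+1}\gamma$. Hence $\gamma_S(0)\notin I$, and we can take for $R$ the quotient of $F/I$ by the elements of degree greater than $v$.
\end{proof}

So the equations $\gamma_S(0)=0$ hold at every point of the space of solutions, but in general they do not belong to the ideal generated by the master equation.

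\subsubsection[The operad QO]{The operad $\mathcal{QO}$}
A solution of the quantum master equation in $\Fun(\QO,\mathcal E_V)$ is a quantum $A_\infty$ algebra. Its part given by disks is a sequence of cyclically invariant tensors $c_n\in(V^*)^{\otimes n}$, $n\geq3$. Putting them in the vertices of a ribbon graph $\Gamma$ and contracting along the edges gives a weight $w_\Gamma$. Let
\[ Y_{g,b}=\sum_\Gamma\frac{w_\Gamma}{|\Aut\,\Gamma|}\,\underline\Gamma\in\GC_g . \]
The sum is over connected ribbon graphs with at least trivalent vertices, first Betti number $g$ and $b$ boundary components. Here $\underline\Gamma$ is the underlying graph, or zero if $\Gamma$ has a loop. Thus $Y_{g,b}$ is what remains of the characteristic cycle after we forget the cyclic orders.

\begin{corollary}\label{cor:open}
For a finite-dimensional quantum $A_\infty$ algebra, all the chains $Y_{g,b}$ are boundaries.
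\end{corollary}
\begin{proof}
Equip $V\otimes\mathrm{Mat}_r(\fld)$ with the product of the symplectic form and the trace form. Taking traces sends the bracket of cyclic words to the bracket of functions on this space, see e.g.\ \cite{GGHZ}. So the differential and the $c_n$ define a solution $S^{(r)}$ of the classical master equation with no linear term. For $n\geq3$, its $n$-th derivative at the origin is the sum of the tensors $c_n\otimes\mathrm{tr}$ over all cyclic orders of the $n$ arguments. When these are contracted along a graph, each boundary component contributes a factor $r$. Hence
\[ z_g(S^{(r)})=\sum_br^b\,Y_{g,b}. \]
By Theorem \ref{thm:vanishing}, this polynomial in $r$ is a boundary for all $r\geq1$, so each of its coefficients is a boundary.
\end{proof}

Our argument does not decide which classes occur in the Feynman transform of $\QO$ itself. The connected sum makes $\Fun(\QO,\mathcal E_V)$ a commutative algebra too, but it has infinitely many generators, the cyclic words, and we have no analogue of Lemma \ref{lem:Sard} for it.

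\begin{thebibliography}{99}

\bibitem{Bar} S. Barannikov, ``Modular operads and Batalin-Vilkovisky geometry'', Int. Math. Res. Not. (2007), rnm075. arXiv:1710.08442

\bibitem{Bor} M. Borinsky, ``On the Euler characteristic of the commutative graph complex and the top weight cohomology of $\mathcal M_g$'' (2024). arXiv:2405.04190

\bibitem{CGP} M. Chan, S. Galatius, S. Payne, ``Tropical curves, graph complexes, and top weight cohomology of $\mathcal M_g$'', J. Amer. Math. Soc. 34 (2021). arXiv:1805.10186

\bibitem{CGP2} M. Chan, S. Galatius, S. Payne, ``Topology of moduli spaces of tropical curves with marked points'', in Facets of Algebraic Geometry, Vol. I, Cambridge University Press (2022).

\bibitem{DJPP} M. Doubek, B. Jur\v co, L. Peksov\'a, J. Pulmann, ``Connected sum for modular operads and Beilinson-Drinfeld algebras'', arXiv preprint (2022).

\bibitem{Duf} M. Duflo, ``Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie'', Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

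\bibitem{GK} E. Getzler, M. M. Kapranov, ``Modular operads'', Compositio Math. 110 (1998). arXiv:dg-ga/9408003

\bibitem{GGHZ} G. Ginot, O. Gwilliam, A. Hamilton, M. Zeinalian, ``Large $N$ phenomena and quantization of the Loday-Quillen-Tsygan theorem'' (2021). arXiv:2108.12109

\bibitem{HL} A. Hamilton, A. Lazarev, ``Characteristic classes of $A_\infty$-algebras'', J. Homotopy Relat. Struct. 3 (2008). arXiv:math/0608395

\bibitem{K93} M. Kontsevich, ``Formal (non)commutative symplectic geometry'', in The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser (1993).

\bibitem{K94} M. Kontsevich, ``Feynman diagrams and low-dimensional topology'', in First European Congress of Mathematics, Vol. II, Birkh\"auser (1994).

\bibitem{K97} M. Kontsevich, ``Formality conjecture'', in Deformation Theory and Symplectic Geometry (Ascona, 1996), Kluwer (1997).

\bibitem{K99} M. Kontsevich, ``Operads and motives in deformation quantization'', Lett. Math. Phys. 48 (1999).

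\bibitem{LV} P. Lambrechts, I. Voli\'c, ``Formality of the little $N$-disks operad'', Mem. Amer. Math. Soc. 230 (2014).

\bibitem{MarklCyc} M. Markl, ``Cyclic operads and homology of graph complexes'', Rend. Circ. Mat. Palermo (2) Suppl. 59 (1999). arXiv:math/9801095

\bibitem{MarklLoop} M. Markl, ``Loop homotopy algebras in closed string field theory'', Comm. Math. Phys. 221 (2001). arXiv:hep-th/9711045

\bibitem{Mat} H. Matsumura, ``Commutative Ring Theory'', Cambridge University Press (1986).

\bibitem{MW} S. Merkulov, T. Willwacher, ``Grothendieck-Teichm\"uller and Batalin-Vilkovisky'', Lett. Math. Phys. 104 (2014). arXiv:1012.2467

\bibitem{Pen} M. Penkava, ``Infinity algebras and the homology of graph complexes'' (1996). arXiv:q-alg/9601018

\bibitem{Sei} A. Seidenberg, ``Differential ideals in rings of finitely generated type'', Amer. J. Math. 89 (1967).

\bibitem{Vog} P. Vogel, ``Algebraic structures on modules of diagrams'', J. Pure Appl. Algebra 215 (2011).

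\bibitem{Wil} T. Willwacher, ``M. Kontsevich's graph complex and the Grothendieck-Teichm\"uller Lie algebra'', Invent. Math. 200 (2015).

\bibitem{Zwi} B. Zwiebach, ``Closed string field theory: Quantum action and the Batalin-Vilkovisky master equation'', Nuclear Phys. B 390 (1993). arXiv:hep-th/9206084

\end{thebibliography}
\end{document}
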